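# A Short Proof of the Privacy-Exponent of a Distributed-Storage System

Claude

*Autonomous unpublished manuscript*

## Abstract

A password is stored as two hints. Bob reads both, and Eve is handed the one that serves her better. Bracher, Hof, and Lapidoth determined how many guesses Eve can be forced to make when Bob's number of guesses, or the size of his list, must be small. Their finite-blocklength bounds and their formulas for the privacy-exponent and the modest privacy-exponent are given a short proof that relies on nothing beyond Hölder's inequality. Eve's choice of hint is handled by adding the reciprocals of her two numbers of guesses. Bob's lists come from an explicit one-line encoder, which also improves the constants in the list version.

## 1 Introduction

Suppose that Alice splits a password $X$ into two hints of limited size and keeps them on separate disks. Bob, who reads both disks, should find $X$ quickly, either by guessing or by forming a short list that is sure to contain it. Eve obtains one disk and guesses. Her disk is selected by an accomplice who knows $X$, so her effort is the smaller of two dependent numbers of guesses.

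This model is due to Bracher, Hof, and Lapidoth [1], [2]. It combines the guessing problem of Massey [3] and Arikan [4] with the task-encoding problem of Bunte and Lapidoth [5]. The main results of [1] are finite-blocklength bounds (Theorems 12 and 13 there) and the resulting exponents (Theorems 16 and 17 there). Their proof draws on the theorems of [4] and [5], on a lemma about optimal side information, and on a reduction to a problem in which Eve also guesses Alice's random key.

We prove all four theorems from scratch, with two new steps. The first is to study the *reciprocal* of Eve's effort. The reciprocal of a minimum is at most the sum of the reciprocals, so the hints can be treated separately and the accomplice disappears from the analysis. The second is a formula for a task-encoder, which is verified by one chain of inequalities and replaces the partition theorem of [5].

The other ingredients have earlier sources. The one-time pad, the remainder encoder, and the merging of guessing orders are from [1]. The passage from sums of reciprocals to Rényi entropy, and our bound on the rank, are Arikan's [4]. Bunte and Lapidoth [5] adapted that passage to lists, and Ashok Kumar et al. [6, Proposition 1] stated it for an arbitrary positive function of $X$. Lemma 1 below is its version with randomization and side information. Bounding a channel law by its largest value, as in Lemma 2, is familiar from maximal leakage [7]. Our task-encoder aims at list sizes of the form used in [5], and it borrows the cumulative sums of Shannon's source code [8].

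Section 2 sets up the notation, and Section 3 proves three lemmas on lists and guesses. The results are stated in Section 4, discussed in Section 5, and proved in Section 6. Section 7 is a summary.

## 2 Notation and Preliminaries

Fix $\rho>0$ and put $\tilde\rho=1/(1+\rho)$. All chance variables take finitely many values, and $\log$ is to base 2. We write $\wedge$ for minimum, $\vee$ for maximum, and $[\xi]^+=\xi\vee0$. The password and the side information $(X,Y)$ have the probability mass function (PMF) $P$ on $\mathcal X\times\mathcal Y$. Values of $Y$ of probability zero are discarded, and $\mathcal X_y=\{x:P(x,y)>0\}$.

Given an observation $Z$, a *guessing function* assigns to each $(y,z)$ a bijection $G(\cdot|y,z)\colon\mathcal X\to\{1,\dots,|\mathcal X|\}$. The *list* $\mathcal L^y_z$ consists of the $x$ for which $(X,Y,Z)=(x,y,z)$ has positive probability.

With $S(y)=\sum_xP(x,y)^{\tilde\rho}$, Arimoto's conditional Rényi entropy [9] is

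$$H=H_{\tilde\rho}(X|Y)=\frac1\rho\log\sum_yS(y)^{1+\rho}.$$

We compare every number of guesses and every list size with $W=w(X,Y)$, where

$$w(x,y)=S(y)/P(x,y)^{\tilde\rho},\qquad x\in\mathcal X_y .$$

By definition,

$$\sum_{x\in\mathcal X_y}\frac1{w(x,y)}=1\qquad\text{and}\qquad P(x,y)\,w(x,y)^{1+\rho}=S(y)^{1+\rho}.\tag{1}$$

Dividing the second identity by $w(x,y)$ and summing gives

$$\mathbb E[W^\rho]=2^{\rho H}.\tag{2}$$

For $\xi>0$, the number $\lceil\xi\rceil$ is either $1$ or less than $2\xi$. Hence

$$\mathbb E\bigl[\lceil W/m\rceil^\rho\bigr]<1+2^{\rho(H-\log m+1)},\qquad m>0.\tag{3}$$

Finally, let $r(x|y)$ be the rank of $x$ when $\mathcal X$ is sorted by decreasing $P(x,y)$, with ties broken arbitrarily. At least $r(x|y)$ terms of $S(y)$ are as large as $P(x,y)^{\tilde\rho}$, so

$$r(X|Y)\le W.\tag{4}$$

## 3 Lists and Guesses

We begin with lower bounds. For a positive chance variable $T$, define

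$$\kappa(T)=\max_y\sum_{x\in\mathcal X_y}\mathbb E\bigl[1/T\bigm|X=x,Y=y\bigr].$$

**Lemma 1.** *Every positive chance variable $T$ satisfies $\mathbb E[T^\rho]\ge\kappa(T)^{-\rho}\,2^{\rho H}$.*

*Proof.* The second identity in (1) gives $\mathbb E[W^{1+\rho}/T]\le\kappa(T)\,2^{\rho H}$. By (2) and Hölder's inequality,

$$2^{\rho H}=\mathbb E\Bigl[(T^\rho)^{\tilde\rho}\bigl(W^{1+\rho}/T\bigr)^{1-\tilde\rho}\Bigr]\le\mathbb E[T^\rho]^{\tilde\rho}\,\bigl(\kappa(T)\,2^{\rho H}\bigr)^{1-\tilde\rho}.$$

Raise both sides to the power $1+\rho$ and rearrange. ∎

**Lemma 2.** *Let $Z$ take values in $\mathcal Z$, and suppose that $\mathbb P[Z=z|X=x,Y=y]\le\beta$ for all $y$, $z$, and $x\in\mathcal X_y$. Then, for every guessing function $G$,*

$$\kappa\bigl(G(X|Y,Z)\bigr)\le\beta|\mathcal Z|\,(1+\ln|\mathcal X|)\qquad\text{and}\qquad\kappa\bigl(|\mathcal L^Y_Z|\bigr)\le\beta|\mathcal Z|.$$

*Proof.* Fix $y$, write the conditional expectations as sums over $z$, and bound each nonzero conditional probability by $\beta$. For guessing, each $z$ then contributes at most

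$$\beta\sum_x\frac1{G(x|y,z)}=\beta\sum_{i=1}^{|\mathcal X|}\frac1i\le\beta\,(1+\ln|\mathcal X|).$$

For lists, each $z$ contributes at most $\beta\sum_{x\in\mathcal L^y_z}1/|\mathcal L^y_z|\le\beta$. ∎

The next lemma supplies the upper bounds.

**Lemma 3.** *Let $c$ be a positive integer. In each of the following, $V=f(X,Y)$ for a suitable map $f$ into $\{0,\dots,c-1\}$.*

1. *There are $V$ and a guessing function $G$ with $G(X|Y,V)\le\lceil W/c\rceil$.*
2. *If $m=c-1-\ln|\mathcal X|$ is positive, then there is $V$ with $|\mathcal L^Y_V|\le\lceil W/m\rceil$.*

*Proof.* For the first part, let $f(x,y)$ be the remainder of $r(x|y)-1$ modulo $c$. Guess the elements with the observed remainder first, in order of rank. This finds $X$ at guess $\lceil r(X|Y)/c\rceil$, and (4) applies.

For the second part, fix $y$ and let $x_1,x_2,\dots$ be the elements of $\mathcal X_y$ in order of rank. The integers $\lambda_i=|\mathcal X|\wedge\lceil w(x_i,y)/m\rceil$ are positive and nondecreasing. Define

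$$f(x_i,y)=\lfloor\Phi_i\rfloor,\qquad\Phi_i=\ln\lambda_i+\sum_{j<i}\frac1{\lambda_j},\tag{5}$$

and let $f$ be zero off the support of $P$. Since $1/\lambda_j\le1/|\mathcal X|+m/w(x_j,y)$, the first identity in (1) gives $\sum_j1/\lambda_j\le1+m$. Thus $0\le\Phi_i<\ln|\mathcal X|+1+m=c$, and $f$ has the required range.

Because $\Phi_i$ increases with $i$, every nonempty list has the form $\{x_a,\dots,x_b\}$. Using $\ln\xi\ge1-1/\xi$, we obtain

$$1>\Phi_b-\Phi_a=\ln\frac{\lambda_b}{\lambda_a}+\sum_{j=a}^{b-1}\frac1{\lambda_j}\ge1-\frac{\lambda_a}{\lambda_b}+\frac{b-a}{\lambda_b}.$$

Hence $b-a<\lambda_a$. The list therefore has at most $\lambda_a$ elements, and $\lambda_a\le\lceil w(x_i,y)/m\rceil$ for each of its elements $x_i$. ∎

## 4 Problem Statement and Main Results

An *encoder* is a conditional PMF of the hints $(M_1,M_2)\in\mathcal M_1\times\mathcal M_2$ given $(X,Y)$. Everyone knows $Y$. In the guessing version and the list version, respectively, Bob's ambiguity is

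$$\mathscr A_{\rm B}^{\rm(g)}=\min_G\mathbb E\bigl[G(X|Y,M_1,M_2)^\rho\bigr],\qquad\mathscr A_{\rm B}^{\rm(l)}=\mathbb E\bigl[|\mathcal L^Y_{M_1,M_2}|^\rho\bigr].$$

Eve's ambiguity is

$$\mathscr A_{\rm E}=\min_{G_1,G_2}\mathbb E\bigl[G_1(X|Y,M_1)^\rho\wedge G_2(X|Y,M_2)^\rho\bigr].$$

If her hint must be selected in advance, her ambiguity is instead

$$\tilde{\mathscr A}_{\rm E}=\min_{k\in\{1,2\}}\min_{G_k}\mathbb E\bigl[G_k(X|Y,M_k)^\rho\bigr]\ge\mathscr A_{\rm E}.$$

### 4.1 Finite-Blocklength Results

In the next two theorems, $c_{\rm s},c_1,c_2$ are any positive integers with

$$c_{\rm s}c_1\le|\mathcal M_1|,\qquad c_{\rm s}c_2\le|\mathcal M_2|,\tag{6}$$

and $c=c_{\rm s}c_1c_2$.

**Theorem 4 (Finite-Blocklength Guessing-Version; [1, Theorem 12]).** *Some encoder satisfies both*

$$\mathscr A_{\rm B}^{\rm(g)}<1+2^{\rho(H-\log c+1)}\tag{7}$$

*and*

$$\mathscr A_{\rm E}\ge(1+\ln|\mathcal X|)^{-\rho}\,2^{\rho(H-\log(c_1+c_2))}.\tag{8}$$

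*Conversely, every encoder satisfies*

$$\mathscr A_{\rm B}^{\rm(g)}\ge(1+\ln|\mathcal X|)^{-\rho}\,2^{\rho(H-\log(|\mathcal M_1||\mathcal M_2|))}\vee1,\tag{9}$$

$$\mathscr A_{\rm E}\le\tilde{\mathscr A}_{\rm E}\le(|\mathcal M_1|\wedge|\mathcal M_2|)^\rho\mathscr A_{\rm B}^{\rm(g)}\wedge2^{\rho H}.\tag{10}$$

**Theorem 5 (Finite-Blocklength List-Version).** *If $c>1+\ln|\mathcal X|$, then some encoder satisfies both (8) and*

$$\mathscr A_{\rm B}^{\rm(l)}<1+2^{\rho(H-\log(c-1-\ln|\mathcal X|)+1)}.\tag{11}$$

*Conversely, every encoder satisfies*

$$\mathscr A_{\rm B}^{\rm(l)}\ge2^{\rho(H-\log(|\mathcal M_1||\mathcal M_2|))}\vee1,\tag{12}$$

*as well as (10) with $\mathscr A_{\rm B}^{\rm(l)}$ in place of $\mathscr A_{\rm B}^{\rm(g)}$.*

Theorem 5 implies [1, Theorem 13], which assumes $c>\log|\mathcal X|+2$ and has the larger bound $1+2^{\rho(H-\log(c-\log|\mathcal X|-2)+2)}$ in place of (11). Both theorems are proved in Section 6.1.

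### 4.2 Asymptotic Results

Let $\{(X_i,Y_i)\}$ be any process over $\mathcal X\times\mathcal Y$ for which the limit

$$h=\lim_{n\to\infty}\tfrac1nH_{\tilde\rho}(X^n|Y^n)$$

exists. Alice encodes $(X^n,Y^n)$ with $|\mathcal M_k|=\lfloor2^{nR_k}\rfloor$, where $R_1,R_2>0$. Let $\mathscr A_{\rm B}$ be Bob's ambiguity in either version.

The *privacy-exponent* $\overline{E_{\rm E}}$ is the supremum of $\liminf\frac1n\log\mathscr A_{\rm E}$ over all sequences of encoders with $\mathscr A_{\rm B}\to1$. For $E_{\rm B}\ge0$, the *modest privacy-exponent* $\overline{E^{\rm m}_{\rm E}(E_{\rm B})}$ is the same supremum under the constraint $\limsup\frac1n\log\mathscr A_{\rm B}\le E_{\rm B}$. An empty supremum is $-\infty$.

**Theorem 6 (Privacy-Exponent; [1, Theorem 16]).** *In both versions,*

$$\overline{E_{\rm E}}=\begin{cases}\rho\,(R_1\wedge R_2\wedge h),&R_1+R_2>h,\\-\infty,&R_1+R_2<h.\end{cases}$$

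**Theorem 7 (Modest Privacy-Exponent; [1, Theorem 17]).** *In both versions,*

$$\overline{E^{\rm m}_{\rm E}(E_{\rm B})}=\begin{cases}\bigl(\rho(R_1\wedge R_2)+E_{\rm B}\bigr)\wedge\rho h,&R_1+R_2\ge h-E_{\rm B}/\rho,\\-\infty,&R_1+R_2<h-E_{\rm B}/\rho.\end{cases}$$

These two theorems are proved together in Section 6.2.

## 5 Discussion

**Why is the accomplice easy to handle?** Large moments of two chance variables say little about the moments of their minimum, as [1, Example 1] illustrates. By contrast, small values of $\kappa$ survive taking a minimum, whatever the dependence. Since $1/(T_1\wedge T_2)\le1/T_1+1/T_2$,

$$\kappa(T_1\wedge T_2)\le\kappa(T_1)+\kappa(T_2).\tag{13}$$

This takes the place of the two intermediate claims in [1, Section 6.1], which enlarge Eve's target to the pair of password and key and then combine her observations into an auxiliary variable. Here Eve only ever guesses over $\mathcal X$. The harmonic sum thus stops at $|\mathcal X|$, and not at the number $c_{\rm s}|\mathcal X|$ of such pairs.

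**Why does (5) contain a logarithm?** The cumulative sum alone gives $x_i$ a share $1/\lambda_i$ of one description. This fails where the target sizes jump, because a likely element can then share its list with many unlikely ones. The term $\ln\lambda_i$ inserts a gap at each jump, and the gaps total at most $\ln|\mathcal X|$. With $\mu=\sum_i1/\lambda_i$, the encoder uses at most $\lceil\mu+\ln|\mathcal X|\rceil$ descriptions. The instance of [5, Proposition III.2] on which [1] relies allows $2\mu+\log|\mathcal X|+2$, which explains the better constants in (11).

## 6 Proofs

By symmetry, we assume $|\mathcal M_2|\le|\mathcal M_1|$ and, in Section 6.2, $R_2\le R_1$.

### 6.1 A Proof of Theorems 4 and 5

*Achievability.* Take $V$ from the first or second part of Lemma 3, according to the version. Identify it with a triple $(V_{\rm s},V_1,V_2)$ whose entries take $c_{\rm s}$, $c_1$, and $c_2$ values. Draw $U$ uniformly from the integers modulo $c_{\rm s}$, independently of $(X,Y)$, and store

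$$M_1=(V_{\rm s}+U\bmod c_{\rm s},\;V_1),\qquad M_2=(U,V_2).$$

The hints fit by (6). Together they determine $V$, so Lemma 3 and (3) yield (7) and (11).

The hint $M_k$ ranges over $c_{\rm s}c_k$ values, and given $(X,Y)$ it is uniform over $c_{\rm s}$ of them. For any guessing functions $G_1,G_2$, put $T_k=G_k(X|Y,M_k)$. Then (13) and Lemma 2 with $\beta=1/c_{\rm s}$ give

$$\kappa(T_1\wedge T_2)\le(c_1+c_2)(1+\ln|\mathcal X|),$$

and (8) follows from Lemma 1.

*Converse.* Bob's ambiguity is at least one. Lemmas 1 and 2 with $Z=(M_1,M_2)$ and $\beta=1$ therefore give (9) and (12).

For (10), let $G$ be Bob's optimal guessing function. Given $(y,m_1)$, let $G_1$ guess in increasing order of $g(x)=\min_{m_2}G(x|y,m_1,m_2)$. For each $j$, at most $|\mathcal M_2|\,j$ elements have $g\le j$. Hence

$$G_1(X|Y,M_1)\le|\mathcal M_2|\,G(X|Y,M_1,M_2),$$

and so $\tilde{\mathscr A}_{\rm E}\le|\mathcal M_2|^\rho\mathscr A_{\rm B}^{\rm(g)}$. Eve may also guess in order of rank, which by (4) and (2) gives $\tilde{\mathscr A}_{\rm E}\le2^{\rho H}$. This proves (10). Its list version follows because Bob can guess the elements of his list first, so that $\mathscr A_{\rm B}^{\rm(g)}\le\mathscr A_{\rm B}^{\rm(l)}$. ∎

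### 6.2 A Proof of Theorems 6 and 7

We apply Theorems 4 and 5 to $(X^n,Y^n)$, for which $H=n(h+o(1))$ and $1+\ln|\mathcal X^n|=O(n)$.

*Achievability.* For $t\in[0,R_1]$, choose

$$c_{\rm s}=\bigl\lfloor2^{n[R_2-t]^+}\bigr\rfloor,\qquad c_1=\bigl\lfloor2^{nt}\bigr\rfloor,\qquad c_2=\bigl\lfloor2^{n(t\wedge R_2)}\bigr\rfloor.$$

The integers $c_{\rm s}c_1$ and $c_{\rm s}c_2$ are at most $2^{n(t\vee R_2)}\le2^{nR_1}$ and $2^{nR_2}$, respectively, so (6) holds. Moreover, $c\ge2^{n(R_2+t)}/8$ and $c_1+c_2\le2\cdot2^{nt}$. As $R_2>0$, we have $c-1-\ln|\mathcal X^n|\ge c/2$ for large $n$. In both versions, (7), (8), and (11) now give

$$\mathscr A_{\rm B}<1+2^{n\rho(h-R_2-t+o(1))},\qquad\mathscr A_{\rm E}\ge2^{n\rho(h-t-o(1))}.$$

For Theorem 6, take $t=[h-R_2+\epsilon]^+$ with $0<\epsilon\le R_1+R_2-h$. Then $t\le R_1$, Bob's ambiguity tends to one, and Eve's exponent is at least $\rho\bigl((R_2-\epsilon)\wedge h\bigr)$. Let $\epsilon$ tend to zero.

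For Theorem 7, take $t=[h-R_2-E_{\rm B}/\rho]^+$, which is at most $R_1$ when $R_1+R_2\ge h-E_{\rm B}/\rho$. Bob's exponent is then at most $E_{\rm B}$, and Eve's is at least $(\rho R_2+E_{\rm B})\wedge\rho h$.

*Converse.* Suppose that $\limsup\frac1n\log\mathscr A_{\rm B}\le E_{\rm B}$. Then (9) or (12) forces $R_1+R_2\ge h-E_{\rm B}/\rho$, and (10) or its list version gives

$$\limsup_{n\to\infty}\tfrac1n\log\mathscr A_{\rm E}\le(\rho R_2+E_{\rm B})\wedge\rho h.$$

This is the converse of Theorem 7. The case $E_{\rm B}=0$ covers every sequence with $\mathscr A_{\rm B}\to1$, and so gives the converse of Theorem 6. ∎

## 7 Summary

The four main theorems of [1] follow from two elementary tools. One application of Hölder's inequality to the sum of reciprocals $\kappa$ gives the lower bounds for both Bob and Eve. Two explicit encoders give the upper bounds for Bob. The finite-blocklength bounds are recovered with the same or better constants, and both exponents come from a single one-parameter choice of rates. The extensions of [1] to disk failures and to a fidelity criterion are not treated here.
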